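# A short proof that saddle connection lengths are uniformly distributed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika and Robertson proved that, for any ergodic $\mathrm{SL}(2,\mathbb R)$-invariant probability measure on a stratum, the saddle connection lengths of almost every flat surface are uniformly distributed mod 1. We give a short proof in which the only theorem about flat surfaces is Masur's quadratic growth bound. Combined with two standard estimates of Eskin and Masur, the argument also gives Robertson's extension to all orbits.

## 1. Introduction

Let $G=\mathrm{SL}(2,\mathbb R)$, and let $\mathcal H$ be a stratum of unit-area flat surfaces. For a flat surface $\omega$, let $\Lambda(\omega)\subset\mathbb R^2\setminus\{0\}$ be the multiset of holonomy vectors of its oriented saddle connections. Then $\Lambda(g\omega)=g\Lambda(\omega)$ and $\Lambda(\omega)=-\Lambda(\omega)$. For a Borel set $T\subset\mathbb R^2$, the count $n_\omega(T)=\#(\Lambda(\omega)\cap T)$ is a Borel function of $\omega$. All counts and sums are taken with multiplicity.

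Call a multiset of vectors *good* if its lengths, listed in non-decreasing order, are uniformly distributed mod 1. Using unoriented saddle connections would halve the multiplicity of every length, which does not affect this property.

**Theorem 1** (Chaika–Robertson [CR]). *Let $m$ be any $G$-invariant ergodic probability measure on $\mathcal H$. Then $\Lambda(\omega)$ is good for $m$-almost every $\omega$.*

### Previous proofs

I know of two proofs.

The original one [CR] rests on the counting theorem with power-saving error of Nevo, Rühr and Weiss [NRW], and hence on the spectral gap for the $G$-action. It then uses an exhaustion by compact sets, a comparison with averages over shrinking balls in $G$, and a Taylor approximation of lengths.

Robertson [R] removed the spectral gap and proved the stronger Theorem 2 below. His proof uses an effective bound for counts in sectors, proved in an appendix by Dozier. It keeps the shrinking balls and the Taylor approximation. It also needs a long "annular estimate" to control how the ordering by length changes under perturbation.

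### What is new

The theorems are known, and the contribution here is the proof. Write $\Lambda_R=\{v\in\Lambda:|v|\le R\}$. The only geometric input to our proof of Theorem 1 is Masur's theorem [M1, M2] that every $\Lambda=\Lambda(\omega)$ satisfies
$$
0<\liminf_{R\to\infty}\frac{\#\Lambda_R}{R^2}\le\limsup_{R\to\infty}\frac{\#\Lambda_R}{R^2}<\infty. \tag{M}
$$
We need no counting asymptotics, no theorem on counts in sectors, and none of the technical steps listed above. Three observations replace them.

1. To decorrelate $|gu|$ and $|gv|$, move $g$ along the shear that fixes $v$. Then $gv$ stands still and $gu$ moves along a straight line, so there is nothing to approximate.
2. Index each partial sum by its last vector $w$, instead of by a radius or a number of terms. Along a shear, "$u$ comes before $w$" is a quadratic inequality. Reordering therefore costs only a constant factor, and we never count vectors in thin annuli.
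3. Nearly parallel pairs, for which the shear is ineffective, are rare. This follows from invariance of $m$, finiteness of the mean count, and Jensen's inequality.

The idea of perturbing by $G$ and taking a second moment comes from [CR], and that of sorting pairs by angle comes from [R]. The passage from second moments to almost sure convergence is the argument of Davenport, Erdős and LeVeque [DEL]. Finiteness of the mean count is due to Veech [V]. Both of these are reproved below. Triangles with a vertex at the origin are a standard counting device, used for example in [NRW].

## 2. Reduction to two propositions

Let $dg$ be Haar measure on $G$, which is left and right invariant. Let $\|g\|$ be the operator norm, and note that $\|g^{-1}\|=\|g\|$. Put
$$D=\{g\in G:\|g\|\le2\}.$$
This is a compact neighbourhood of the identity, and $|z|/2\le|gz|\le2|z|$ for all $g\in D$ and $z\in\mathbb R^2$.

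Let $\angle(u,v)\in[0,\pi/2]$ be the angle between the lines $\mathbb Ru$ and $\mathbb Rv$. For integers $k\ge0$ put
$$
R_k=16^k,\qquad P_k=\#\{(u,v)\in\Lambda_{R_k}\times\Lambda_{R_k}:\ \angle(u,v)\le2^{-k}\}.
$$
The following condition says that nearly parallel pairs are rare:
$$
\sum_{k\ge0}\frac{P_k}{R_k^4}<\infty. \tag{P}
$$

**Proposition A.** *If a multiset $\Lambda\subset\mathbb R^2\setminus\{0\}$ satisfies* (M) *and* (P)*, then $g\Lambda$ is good for almost every $g\in D$.*

**Proposition B.** *For $m$ as in Theorem 1, $\Lambda(\omega)$ satisfies* (P) *for $m$-almost every $\omega$.*

*Proof of Theorem 1.* Let $\mathcal B$ be the Borel set of those $\omega$ for which $\Lambda(\omega)$ is not good. Invariance of $m$, Fubini's theorem and the two propositions give
$$
\operatorname{vol}(D)\,m(\mathcal B)=\int_{\mathcal H}\operatorname{vol}\{g\in D: g\omega\in\mathcal B\}\,dm(\omega)=0. \qquad\blacksquare
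$$

## 3. Proof of Proposition A

In this section, constants implied by $\ll$ depend only on $\Lambda$. By (M), bounded sets contain finitely many elements of $\Lambda$. Hence $|u|\gg1$ for $u\in\Lambda$, and for all $R>0$
$$
\#\Lambda_R\ll R^2,\qquad \sum_{u\in\Lambda_R}|u|^{-1/2}\ll R^{3/2}. \tag{1}
$$
The second bound follows from the first by splitting into dyadic ranges.

Fix a rational $\alpha\in(0,1)$, and let
$$f(x)=\mathbf 1_{[0,\alpha)}(x\bmod 1)-\alpha.$$
Then $|f|\le1$, and $|\int_I f|\le1$ for every bounded interval $I$. Let $S_N(g)$ be the sum of $f$ over the first $N$ lengths of $g\Lambda$. Uniform distribution can be tested on the countably many intervals $[0,\alpha)$ with $\alpha$ rational. So it suffices to show that $S_N(g)/N\to0$ for almost every $g\in D$.

### Step 1. Cancellation along a segment

*If $L$ is a segment of a line at distance $d$ from the origin, then*
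$$
\Big|\int_L f(|z|)\,|dz|\Big|\le4\sqrt{2d+1}. \tag{2}
$$

The part of $L$ in the disc $|z|\le d+1$ has length at most $2\sqrt{2d+1}$. At most two pieces remain. Each contributes $\int_a^b f(r)\rho(r)\,dr$, where $d+1\le a\le b$ and $\rho(r)=r/\sqrt{r^2-d^2}$. The function $\rho$ is positive and non-increasing. By the second mean value theorem, each such integral has absolute value at most $\rho(d+1)\le\sqrt{2d+1}$. This proves (2).

### Step 2. Correlation of two terms

Fix an enumeration of $\Lambda$. For $g\in G$, let $\preceq_g$ be the total order on $\Lambda$ by increasing $|gu|$, with ties broken by that enumeration. For $u,w\in\Lambda$ define
$$
F_{u,w}(g)=\begin{cases}f(|gu|)&\text{if } g\in D\text{ and }u\preceq_g w,\\ 0&\text{otherwise.}\end{cases}
$$

*For all $u,v,w\in\Lambda$ with $\angle(u,v)>0$,*
$$
\Big|\int_G F_{u,w}F_{v,w}\,dg\Big|\ll\frac{|u|^{-1/2}}{\angle(u,v)}. \tag{3}
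$$

Let $e=v/|v|$, and define the shear $h_s\in G$ by $h_sz=z+s\det(e,z)\,e$. It fixes $v$, and $\|h_s\|\le2$ for $|s|\le1$. By right invariance of Haar measure, the integral in (3) equals
$$
\int_G\int_0^1F_{u,w}(gh_s)\,F_{v,w}(gh_s)\,ds\,dg.
$$
The inner integral vanishes outside the compact set $\{\|g\|\le4\}$. It is therefore enough to bound it for each $g$ in that set.

Let $E$ be the set of $s\in[0,1]$ such that
$$
\|gh_s\|\le2,\qquad u\preceq_{gh_s}w,\qquad v\preceq_{gh_s}w.
$$
The matrix $gh_s$ is an affine function of $s$. So the first condition defines an interval, by convexity of the norm. Each of the other two has the form $Q(s)\le0$ or $Q(s)<0$ for a polynomial $Q$ of degree at most two. For instance, the second has $Q(s)=|gh_su|^2-|gh_sw|^2$. Hence $E$ is a disjoint union of at most four intervals, possibly degenerate.

The inner integral equals
$$
f(|gv|)\int_E f\big(\,|gu+s\det(e,u)\,ge|\,\big)\,ds.
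$$
The point $gu+s\det(e,u)\,ge$ moves along a line at distance at most $|gu|\le4|u|$ from the origin. Its speed is the constant
$$|\det(e,u)|\,|ge|\ \ge\ \tfrac14|u|\sin\angle(u,v).$$
Applying (2) to each interval of $E$, we find that the inner integral has absolute value at most
$$
\frac{64\sqrt{8|u|+1}}{|u|\sin\angle(u,v)}\ll\frac{|u|^{-1/2}}{\angle(u,v)}.
$$
This proves (3).

### Step 3. Summation

Let $N(g,w)$ be the position of $w$ in the order $\preceq_g$. For each $g$, the map $w\mapsto N(g,w)$ is a bijection from $\Lambda$ to the positive integers. If $g\in D$, then every $u$ with $|u|<|w|/4$ precedes $w$, and no $u$ with $|u|>4|w|$ does. In particular, the lower bound in (M) gives $N(g,w)\gg|w|^2$.

Given $w$, let $k\ge0$ be least such that $4|w|\le R_k$. Then $|w|\gg R_k$. So for $g\in D$,
$$
N(g,w)\gg R_k^2,\qquad S_{N(g,w)}(g)=\sum_{u\in\Lambda_{R_k}}F_{u,w}(g).
$$
Square this sum and integrate. Use the trivial bound for the $P_k$ pairs with $\angle(u,v)\le2^{-k}$, and use (3) and (1) for the other pairs. This gives
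$$
\int_D S_{N(g,w)}(g)^2\,dg\ \ll\ P_k+2^kR_k^{7/2}\ =\ P_k+2^{-k}R_k^4.
$$
Each $k$ arises from $\ll R_k^2$ vectors $w$. Therefore, by (P),
$$
\int_D\sum_{N\ge1}\frac{S_N(g)^2}{N^3}\,dg
=\sum_{w\in\Lambda}\int_D\frac{S_{N(g,w)}(g)^2}{N(g,w)^3}\,dg
\ll\sum_{k\ge0}\Big(\frac{P_k}{R_k^4}+2^{-k}\Big)<\infty.
$$

So $\sum_N S_N(g)^2/N^3$ converges for almost every $g\in D$. Fix such a $g$. We have $|S_N|\le N$ and $|S_{n+1}-S_n|\le1$. There are at least $|S_N|/2$ integers $n$ with $N-|S_N|/2\le n\le N$, and each satisfies $n\ge N/2$ and $|S_n|\ge|S_N|/2$. Hence
$$
\Big(\frac{|S_N|}{2N}\Big)^3\le\sum_{n\ge N/2}\frac{S_n^2}{n^3}\longrightarrow0. \qquad\blacksquare
$$

## 4. Proof of Proposition B

Regard $n(T)=n_\omega(T)$ as a random variable on $(\mathcal H,m)$, and write $\mathbb E$ for expectation. Put
$$
T_k=\{(x,y):0<x\le R_k,\ -2^{1-k}\le y/x<2^{1-k}\},\qquad X_k=\frac{n(T_k)}{R_k^2}.
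$$
By a *triangle* we mean an image of $T_0$ under a linear map of positive determinant. Thus $T_k$ is a triangle of area $2\cdot128^k$. Two triangles of equal area differ by an element of $G$. Since $m$ is invariant, *their counts have the same distribution*.

### Step 1. The mean $\mathbb EX_0$ is finite

This is part of the Siegel–Veech formula [V, Theorem 0.5]. For completeness we derive it from (M).

Let $h(x,y)=(x,y+4x)$. The sets $h^iT_0$, $0\le i<q$, partition a triangle with the same area as $\sqrt q\,T_0$. So the average $\frac1q\sum_{i=0}^{q-1}X_0(h^{-i}\omega)$ has the same distribution as $n_\omega(\sqrt q\,T_0)/q$. By (M), the latter is bounded in $q$ for each $\omega$. Hence the averages do not tend to infinity in probability.

By Moore's theorem [Mo], a nontrivial unipotent element acts ergodically in any ergodic probability-preserving action of $G$. If $\mathbb EX_0$ were infinite, Birkhoff's theorem would therefore make the averages tend to infinity almost surely. So $\mathbb EX_0<\infty$.

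### Step 2. A telescoping sum

Cut the vertical side of $T_{k+1}$ into $128$ equal parts. This partitions $T_{k+1}$ into $128$ triangles, each with the area of $T_k$. Since $R_{k+1}^2=256R_k^2$, the variable $X_{k+1}$ is an average of $128$ variables, each distributed like $X_k/2$. In particular, $\mathbb EX_k=2^{-k}\,\mathbb EX_0$.

The function $\phi(x)=1-e^{-x}$ is concave, and for $x\ge0$ it satisfies
$$
0\le\phi(x)\le x,\qquad 2\phi(x/2)-\phi(x)=(1-e^{-x/2})^2\ge\tfrac1{16}\min(x^2,1).
$$
Let $b_k=2^k\,\mathbb E\phi(X_k)$, so that $0\le b_k\le\mathbb EX_0$. Concavity gives $\mathbb E\phi(X_{k+1})\ge\mathbb E\phi(X_k/2)$, and no independence is needed for this. Hence
$$
b_{k+1}-b_k\ \ge\ 2^k\,\mathbb E\big[2\phi(X_k/2)-\phi(X_k)\big]\ \ge\ \tfrac1{16}\,2^k\,\mathbb E\min(X_k^2,1).
$$
Summing over $k$ gives
$$
\sum_{k\ge0}2^k\,\mathbb E\min(X_k^2,1)\le16\,\mathbb EX_0<\infty. \tag{4}
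$$

### Step 3. Counting pairs

For $0\le j<8\cdot2^k$, let $T_{k,j}$ be $T_k$ rotated through the angle $j2^{-k}$. Put $X_{k,j}=n(T_{k,j})/R_k^2$. Each $X_{k,j}$ is finite and is distributed like $X_k$. By (4), $\sum_{k,j}\min(X_{k,j}^2,1)$ is finite almost surely. When it is finite, only finitely many $X_{k,j}$ exceed $1$, so $\sum_{k,j}X_{k,j}^2<\infty$.

Suppose that $u,v\in\Lambda_{R_k}$ and $\angle(u,v)\le2^{-k}$. Then $u$ and one of $\pm v$ make an angle of at most $2^{-k}$ as vectors. Their bisector is within $2^{-k-1}$ of one of the directions $j2^{-k}$, so both vectors are within $2^{-k}$ of that direction. Since $\tan t<2t$ for $0<t\le1$, both lie in $T_{k,j}$.

As $\Lambda=-\Lambda$, it follows that $P_k\le2\sum_j n(T_{k,j})^2$. Therefore, almost surely,
$$
\sum_k\frac{P_k}{R_k^4}\le2\sum_{k,j}X_{k,j}^2<\infty. \qquad\blacksquare
$$

This completes the proof of Theorem 1.

**Remark.** The proof applies to any ergodic probability-preserving action of $G$ with a measurable equivariant assignment $\omega\mapsto\Lambda(\omega)$ satisfying (M). Symmetry can be arranged by replacing $\Lambda$ with the multiset sum of $\Lambda$ and $-\Lambda$.

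## 5. Supplement: every orbit

This section is not needed for Theorem 1. It shows that Proposition A also gives Robertson's stronger result, without the annular estimate or the appendix of [R].

**Theorem 2** (Robertson [R]). *For every flat surface $\omega$, the multiset $\Lambda(g\omega)$ is good for almost every $g\in G$.*

*Proof.* Let $\ell(\omega)$ be the length of a shortest saddle connection, let $a_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ be rotation through $\theta$. We use two estimates of Eskin and Masur [EM, Theorems 5.1 and 5.2], in the form given in [NRW, Section 2].

- For compact $B\subset\mathbb R^2$ and $\beta>1$, there is a constant $C$ such that $n_\omega(B)\le C\,\ell(\omega)^{-\beta}$ for all $\omega\in\mathcal H$.
- For $\omega\in\mathcal H$ and $1\le\gamma<2$, we have $\sup_{t>0}\int_0^{2\pi}\ell(a_tr_\theta\omega)^{-\gamma}\,d\theta<\infty$.

Taking $\beta=5/4$ and $\gamma=15/8$ gives
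$$
\sup_{t>0}\int_0^{2\pi}n_{a_tr_\theta\omega}(B)^{3/2}\,d\theta<\infty. \tag{5}
$$
Since $B$ can be rescaled, (5) holds for surfaces of any area.

Take $B=[-1,1]^2$, $k\ge1$ and $e^t=R_k$. If $v\in\Lambda_{R_k}$, then $a_tr_\theta v\in B$ whenever $r_\theta v$ is within angle $R_k^{-2}$ of the vertical axis. These $\theta$ form a set $J_v$ of measure $4R_k^{-2}$.

Fix $u\in\Lambda_{R_k}$. Let $I$ be the set of $\theta$ for which $r_\theta u$ is within angle $2^{1-k}$ of the vertical axis. It has measure $8\cdot2^{-k}$, and it contains $J_v$ whenever $\angle(u,v)\le2^{-k}$. By Hölder's inequality and (5),
$$
4R_k^{-2}\,\#\{v\in\Lambda_{R_k}:\angle(u,v)\le2^{-k}\}\le\int_I n_{a_tr_\theta\omega}(B)\,d\theta\ll_\omega2^{-k/3}.
$$
Summing over $u$ gives $P_k\ll_\omega2^{-k/3}R_k^4$. So every flat surface satisfies (P). To finish, cover $G$ by countably many translates $Dg_i$ and apply Proposition A to each $\Lambda(g_i\omega)$. $\blacksquare$

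The question in [CR] of whether $\Lambda(\omega)$ is good for *every* $\omega$ is not settled by this method.
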